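\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\floc}{f^{\mathrm{locate}}}
\newcommand{\frec}{f^{\mathrm{recover}}}

\begin{document}

\title{Permutation and multi-permutation codes with nearly optimal redundancy for a burst of stable deletions of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation code of length $n$ that corrects a burst of $s$ stable deletions needs at least $\log(n-s+1)+\log s!$ bits of redundancy. We construct codes with redundancy $\log n+\log s!+O(\log s)$ for all $2\le s\le n$, where the implied constant is absolute. The codes also correct every shorter burst. This determines the optimal redundancy to within $O(\log s)$ bits for both fixed length and variable length bursts. Earlier guarantees exceed the lower bound either by a term that grows with $n$ or by $\Omega(s^2\log s)$ bits. Our upper bound holds for multi-permutations with arbitrary multiplicities, and the method gives redundancy $\log n+s\log q+O_q(\log s)$ for $q$-ary codes. For fixed $s$, the permutation codes can be encoded and decoded in polynomial time.
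\end{abstract}

\section{Introduction}

In rank modulation \cite{JMSB}, a group of flash memory cells stores the permutation given by the order of its charge levels. Cells that cannot be read cause erasures or deletions in this permutation. Gabrys et al. \cite{Gabrys} formalized these errors and called a deletion \emph{stable} if the surviving symbols keep their values. Sala et al. \cite{Sala} studied deletions in multi-permutations, where a symbol may occur several times.

Levenshtein \cite{Lev} found perfect permutation codes for one stable deletion. Since neighboring cells tend to fail together, later work has concentrated on bursts. There are two standard models:
\begin{itemize}
\item in a \emph{fixed length burst}, exactly $s$ consecutive symbols are lost;
\item in a \emph{variable length burst}, at most $s$ consecutive symbols are lost.
\end{itemize}

Chee et al. \cite{Chee} proved that both models require $\log(n-s+1)+\log s!$ bits of redundancy. The first term pays for the position of the burst and the second for the order of the lost symbols. For fixed length bursts they achieved $2\log n+O_s(1)$. Sun, Zhang and Ge \cite{SZG} lowered this to $\log n+2\log\log n+O_s(1)$, and Sun, Lu, Zhang and Ge \cite{SLZG} reached $\log n+O_s(1)$. For variable length bursts, $\log n+O_s(1)$ follows by combining a recent theorem of Ye and Ge \cite{YG} with a reduction of Wang et al. \cite{Wang}, and we regard that bound as known. The dependence on $n$ for fixed $s$ is therefore settled. The second term of the lower bound has not been matched at the same time: in the last two results the term $O_s(1)$ is of order at least $s^2\log s$, whereas $\log s!\le s\log s$.

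In this paper we match both terms. For all $2\le s\le n$ we construct a permutation code for variable length bursts with redundancy
\[
\log n+\log s!+O(\log s),
\]
with an absolute implied constant (Theorem \ref{thm:main}). Its size is within a factor $s^{O(1)}$ of the sphere-packing bound. In particular, as $n\to\infty$ the optimal redundancy in both models is $(1+o(1))(\log n+\log s!)$, however $s$ depends on $n$. We have not optimized the constant in $O(\log s)$. It is large, and we claim no numerical gain for small $s$.

Two difficulties have to be overcome. The first is to locate the burst with only $\log n+O(\log s)$ bits. We place markers in an arbitrary vector by a local rule, so that they are always sparse and are absent from a long interval only if the local order of the symbols is periodic there. Checks on the markers then confine any ambiguity to an interval of length $s^{O(1)}$. The second difficulty is to pay for the order of the lost symbols only once. A separate check for each of two staggered block partitions pays for it twice. We instead use a single sum over overlapping blocks, which leaves $s^{O(1)}$ candidates, and then separate these by graph coloring.

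Section \ref{sec:pre} fixes notation and reviews earlier work. Section \ref{sec:locate} locates the burst, and Section \ref{sec:recover} resolves the remaining local ambiguity. The codes are assembled in Section \ref{sec:codes}. Section \ref{sec:enc} treats encoding and decoding, and Section \ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:pre}

For integers $i,j$ we write $[i,j]=\{i,\dots,j\}$, $(i,j]=[i+1,j]$ and $[j]=[1,j]$. Vectors are written in bold, $(\bs u,\bs v)$ is a concatenation, and $\bs x_I$ is the restriction of $\bs x$ to an interval $I$, called a \emph{substring}. A vector has \emph{period} $p\ge1$ if any two of its entries at distance $p$ are equal. Logarithms are to base $2$. Constants in $O(\cdot)$ are absolute unless a subscript shows otherwise. Throughout, $2\le s\le n$, and a vector $\bs x\in[w]^n$ is extended to all integer coordinates by setting $x_t=0$ for $t\notin[n]$.

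\subsection{Permutation and multi-permutation codes}

Let $\bs r=(r_1,\dots,r_w)$ consist of positive integers with sum $n$. The set $S_n^{\bs r}$ of \emph{multi-permutations} consists of the vectors in $[w]^n$ in which each symbol $a$ occurs $r_a$ times. Taking $\bs r=(1,\dots,1)$ gives the set $S_n$ of permutations.

\begin{definition}
A \emph{burst stable deletion} of length $d$ removes $d$ consecutive entries of a vector and leaves the other entries unchanged. A code is an \emph{$s$-BSD code} if no vector arises from two distinct codewords by bursts of length $s$. It is an \emph{$^{\le}s$-BSD code} if the same holds for bursts of length at most $s$. The \emph{redundancy} of a code $\mathcal C\subseteq\mathcal S$, where $\mathcal S$ is $S_n$, $S_n^{\bs r}$ or $[q]^n$, is $\log|\mathcal S|-\log|\mathcal C|$.
\end{definition}

\subsection{Patterns and moves}

\begin{definition}
The \emph{pattern} of an integer vector $\bs u$ is the vector $\rho(\bs u)$ of the same length with entries $\rho(\bs u)_t=|\{t':u_{t'}<u_t\}|$.
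\end{definition}

There are at most $m^m$ patterns of length $m$. The following facts are immediate.

\begin{observation}\label{obs:pattern}
The pattern of $\bs u$ arises from $\bs u$ by a strictly increasing relabeling that depends only on the multiset of entries. Hence it determines all signs $\sgn(u_t-u_{t'})$ and the patterns of all substrings. A vector is determined by its pattern and its multiset of entries.
\end{observation}

\begin{definition}\label{def:move}
We say that $\bs y$ arises from $\bs x$ by a \emph{move} if
\[
\bs x=(\bs u,\bs a,\bs z,\bs v),\qquad \bs y=(\bs u,\bs z,\bs b,\bs v),
\]
where $\bs a$ has length $d\in[s]$ and $\bs b$ is a rearrangement of $\bs a$. The length $\ell\ge0$ of $\bs z$ is the \emph{distance} of the move. We always write $i$ for the length of $\bs u$ and put $j=i+\ell$, so that
\begin{equation}\label{eq:move}
y_t=x_t\ \text{ for } t\notin(i,j+d],\qquad y_t=x_{t+d}\ \text{ for } t\in(i,j].
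\end{equation}
\end{definition}

\begin{example}
We have $\rho(6,2,5,2)=(3,0,2,0)$. The permutation $(3,5,2,1,6,4)$ arises from $(3,6,1,5,2,4)$ by a move with $\bs a=(6,1)$, $\bs z=(5,2)$ and $\bs b=(1,6)$. A burst of length $2$ turns either of them into $(3,5,2,4)$.
\end{example}

If two bursts give the same vector, we may cut that vector at the two deletion points and call the pieces $\bs u,\bs z,\bs v$. This shows the following.

\begin{observation}\label{obs:move}
If two distinct vectors with the same multiset of entries give the same vector under bursts of length at most $s$, then one of them arises from the other by a move.
\end{observation}

\subsection{Previous results}

\subsubsection{Bounds}
\begin{itemize}
\item \emph{Sphere packing} \cite{Chee}: Bursts of length $s$ turn a permutation into $n-s+1$ different vectors, out of $n!/s!$ possible ones. Since $n-s+1\ge n/s$, an $s$-BSD permutation code has redundancy at least
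\begin{equation}\label{eq:lower}
\log(n-s+1)+\log s!\ \ge\ \log n+\log s!-\log s.
\end{equation}
\item \emph{Greedy choice}: A permutation can be confused with at most $\sum_{d\le s}n^2d!\le 2n^2s!$ others, so redundancy $2\log n+\log s!+O(1)$ is achievable. This is within $O(\log s)$ of \eqref{eq:lower} only when $s=n^{\Omega(1)}$.
\end{itemize}

\subsubsection{Constructions}
\begin{itemize}
\item \emph{Array constructions}: The $s$-BSD codes of \cite{Chee} have redundancy $2\log n+2\log(2s)!-\log s$. Those of \cite{SZG} have redundancy at most $\log n+2\log\log n+2\log(2s)!+O(\log s)$. For variable length bursts, \cite{SZG} gives $\log n+(3s-2)\log\log n+O_s(1)$. It also treats multi-permutations, with constants that depend on the largest multiplicity.
\item \emph{Reduction to a finite alphabet}: Wang et al. \cite{Wang} protect the \emph{overlapping ranking sequence} of a permutation, which lists the patterns of its substrings of length $s+1$. This sequence has alphabet size $q=(s+1)!$, and a burst of length $s$ replaces up to $2s$ consecutive entries by $s$ fewer entries. With better codes for such replacements, Sun et al. \cite{SLZG} obtain redundancy $\log n+O_s(1)$ for fixed length bursts and $\log n+s\log\log n+O_s(1)$ for variable length bursts.
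\item \emph{Substring edits}: For fixed $q$ and $k$, Ye and Ge \cite{YG} construct $q$-ary codes with redundancy $\log n+O_{q,k}(1)$ that correct the replacement of a substring by a string of a different length, both lengths being at most $k$. With $q=(s+1)!$ and $k=2s$, the reduction above turns these into $^{\le}s$-BSD permutation codes with redundancy $\log n+O_s(1)$.
\end{itemize}

A $q$-ary code of length $m$ that corrects the replacement of $2s$ consecutive symbols by $s$ symbols has redundancy at least $\log(m-2s+1)+(2s-1)\log q$ \cite[Theorem 2]{SLZG}. So for $n\ge4s$, the pigeonhole principle applied to a partition into such codes, with $q=(s+1)!$ and $m=n-s$, guarantees nothing better than $\log n+\Omega(s^2\log s)$.

\subsubsection{Tools}
We use two classical lemmas. The second is the color reduction step of Linial \cite{Linial}, and we include its proof.

\begin{lemma}[Fine and Wilf \cite{FW}]\label{lem:FW}
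A vector of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.
\end{lemma}

\begin{lemma}\label{lem:linial}
Let $\beta,\eta$ be positive integers and let $\mathcal A$ be a set of size at most $2^\beta$. To every pair $(a,\mathcal T)$ with $a\in\mathcal A$, $\mathcal T\subseteq\mathcal A\setminus\{a\}$ and $|\mathcal T|\le\eta$ one can assign a number $\phi(a,\mathcal T)\in[4\eta^2\beta^2]$ so that $\phi(a,\mathcal T)\ne\phi(a',\mathcal T')$ whenever $a'\in\mathcal T$.
\end{lemma}

\begin{IEEEproof}
Take a prime $p$ with $\eta\beta<p\le2\eta\beta$, and identify the elements of $\mathcal A$ with distinct polynomials over $\mathbb F_p$ of degree less than $\beta$. The polynomial $a$ agrees with some member of $\mathcal T$ at fewer than $p$ points. Let $\xi$ be the least other point, and let $\phi(a,\mathcal T)$ be the index of $(\xi,a(\xi))$ in a fixed enumeration of $\mathbb F_p^2$. If $\phi(a',\mathcal T')$ has the same value, then $a'(\xi)=a(\xi)$, so $a'\notin\mathcal T$.
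\end{IEEEproof}

\section{Locate the burst within an interval of length $s^{O(1)}$}\label{sec:locate}

In this section we define a syndrome of $\log n+O(\log s)$ bits that detects every move of large distance. There are three steps.

$\bullet$ Step 1. Place sparse markers by a local rule.

$\bullet$ Step 2. Impose checks under which a long move must preserve all markers.

$\bullet$ Step 3. Show that a long move which preserves all markers changes nothing.

Locating a burst by a Varshamov--Tenengolts type check on markers is an idea of Lenz and Polyanskii \cite{LP}. It was adapted to permutations in \cite{SZG,Wang}; see \cite{YSG} for a related method. Their markers are occurrences of a fixed string and leave gaps of logarithmic length. Markers that leave long gaps only in periodic regions go back to Krieger's marker lemma \cite{Krieger}, and ours resemble the string synchronizing sets of Kempa and Kociumaka \cite{KK}.

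We fix the parameters
\[
L=6s,\quad K=3L+s,\quad R=6L,\quad C=4(2L)^2(36s^3)^2,\quad P=2R+2CL+s.
\]
Thus $12000s<P=O(s^9)$.

\subsection{Step 1: Place the markers}

\begin{definition}
For $\bs x\in[w]^n$ and $t\in\mathbb Z$, let
\[
c_t=\rho(\bs x_{[t,t+s]}),\qquad \bs\lambda_t=(c_t,c_{t+1},\dots,c_{t+3L-1}).
\]
We write $\bs c(\bs x)=(c_t)_{t\in\mathbb Z}$ and $\bs\lambda_t(\bs x)$ when the vector matters. The coordinate $t$ is \emph{periodic} if $\bs\lambda_t$ has a period at most $L$, and \emph{aperiodic} otherwise. A \emph{stretch} is a maximal interval $[\alpha,\omega]$ of periodic coordinates, where $\alpha=-\infty$ and $\omega=\infty$ are allowed.
\end{definition}

The sequence $\bs c$ is the overlapping ranking sequence of \cite{Wang}, with ties allowed. Note that $\bs\lambda_t$ depends only on the pattern of $\bs x_{[t,t+K-1]}$.

\begin{lemma}\label{lem:periodic}
Let $t<t'\le t+L$.
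\begin{itemize}
\item[(a)] If $t$ and $t'$ are aperiodic, then $\bs\lambda_t\ne\bs\lambda_{t'}$.
\item[(b)] If $t$ and $t'$ are periodic, then they lie in the same stretch.
\end{itemize}
Moreover, all $\bs\lambda_t$ with $t$ in a stretch $[\alpha,\omega]$ have the same least period $p$, and $\bs c$ has period $p$ on $[\alpha,\omega+3L-1]$.
\end{lemma}

\begin{IEEEproof}
If $\bs\lambda_t=\bs\lambda_{t'}$, then $\bs\lambda_t$ has period $t'-t\le L$. This gives (a).

For (b), let $p,p'\le L$ be the least periods of $\bs\lambda_t,\bs\lambda_{t'}$. These two substrings of $\bs c$ overlap in at least $2L$ entries, so the overlap has period $g=\gcd(p,p')$ by Lemma \ref{lem:FW}. It contains $p$ consecutive entries of $\bs\lambda_t$, and $g$ divides $p$. Hence $\bs\lambda_t$ has period $g$, and $p=g$. Likewise $p'=g$. Any two coordinates at distance $p$ in $[t,t'+3L-1]$ lie together in one of the two substrings. So $\bs c$ has period $p$ on this interval, and every coordinate in $[t,t']$ is periodic. The last assertion follows by applying this argument to consecutive coordinates of a stretch.
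\end{IEEEproof}

There are at most $(s+1)^{3L(s+1)}\le2^{36s^3}$ possible values of $\bs\lambda_t$. Apply Lemma \ref{lem:linial} to them with $\beta=36s^3$ and $\eta=2L$, and give each aperiodic coordinate $t$ the color
\[
\chi_t=\phi\big(\bs\lambda_t,\ \{\bs\lambda_{t'}: t'\text{ is aperiodic},\ 0<|t'-t|\le L\}\big)\in[C].
\]
This is well defined by Lemma \ref{lem:periodic}(a). Distinct aperiodic coordinates at distance at most $L$ get different colors.

\begin{definition}
A coordinate $t$ is a \emph{marker} of $\bs x$ if at least one of the following holds:
\begin{itemize}
\item[I.] $t$ is aperiodic, and $\chi_t<\chi_{t'}$ for every aperiodic $t'$ with $0<|t'-t|\le L$;
\item[II.] exactly one of $t-1$ and $t$ is periodic.
\end{itemize}
The \emph{phase} $e_t$ is the least $e\in[0,L-1]$ for which $\bs c_{[t+e,t+e+L-1]}$ is lexicographically smallest among these $L$ substrings. Here patterns are also ordered lexicographically.
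\end{definition}

\begin{lemma}\label{lem:markers}
Every $\bs x\in[w]^n$ has the following properties.
\begin{itemize}
\item[(a)] The pattern of $\bs x_{[t-R,t+R]}$ determines $e_t$ and whether $t$ is a marker, by a rule that depends only on $s$. All markers lie in $[1-R,n+R]$.
\item[(b)] Any $L$ consecutive coordinates contain at most three markers.
\item[(c)] Every aperiodic coordinate is within distance $CL$ of a marker.
\item[(d)] The stretch containing a periodic coordinate $t$ is $[\alpha,\omega]$, where $\alpha$ is the last marker not exceeding $t$ and $\omega+1$ is the first marker after $t$. An endpoint is infinite if the corresponding marker does not exist.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) The definitions use only the $\bs\lambda_{t'}$ with $|t'-t|\le2L$, and $2L+K\le R$. If $\bs x_{[t-R,t+R]}$ is zero, then $t-1$ and $t$ are periodic, so $t$ is not a marker.

(b) Two markers of type I are more than $L$ apart. By Lemma \ref{lem:periodic}(b), so are the left endpoints of two stretches, and so are their right endpoints. A marker of type II is a left endpoint or immediately follows a right endpoint.

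(c) An aperiodic coordinate that is not of type I is within distance $L$ of an aperiodic coordinate of smaller color. We can pass to a smaller color at most $C-1$ times.

(d) For a stretch $[\alpha,\omega]$, the coordinates $\alpha$ and $\omega+1$ are markers of type II when they are finite, and $(\alpha,\omega]$ contains no marker.
\end{IEEEproof}

\subsection{Step 2: Protect the markers}

\begin{definition}\label{def:floc}
Fix a prime $Q$ with $4000s^2<Q\le8000s^2$. Let $m_1<\dots<m_\mu$ be the markers of $\bs x$. Put $\hat m_k=Lm_k+e_{m_k}$, which records both the marker and its phase. Define
\[
\floc(\bs x)=\Bigg(\mu\bmod79,\quad \sum_{k=1}^{\mu}m_k\bmod 40n,\quad \Big(\sum_{k=1}^{\mu}k^h\hat m_k\bmod Q\Big)_{h\in[0,78]}\Bigg).
\]
\end{definition}

\begin{lemma}\label{lem:same}
Let $\bs y$ arise from $\bs x\in[w]^n$ by a move of distance $\ell>12000s$, and suppose that $\floc(\bs x)=\floc(\bs y)$. Then $\bs x$ and $\bs y$ have the same markers, with the same phases, and no marker lies in $(i+R,j-R]$.
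\end{lemma}

\begin{IEEEproof}
For each of the two vectors, divide $\mathbb Z$ into five zones:
\[
\begin{array}{c|ccccc}
 &1&2&3&4&5\\ \hline
\bs x&(-\infty,i-R]&(i-R,i+R+d]&(i+R+d,j-R+d]&(j-R+d,j+R+d]&(j+R+d,\infty)\\
\bs y&(-\infty,i-R]&(i-R,i+R]&(i+R,j-R]&(j-R,j+R+d]&(j+R+d,\infty)
\end{array}
\]
By \eqref{eq:move} and Lemma \ref{lem:markers}(a), the markers and phases of $\bs x$ and $\bs y$ agree in zones 1 and 5. In zone 3, the markers of $\bs x$ are those of $\bs y$ shifted by $d$, with the same phases. Let $\nu$ be their number. Lemma \ref{lem:markers}(b) gives
\[
\nu\le3\left\lceil\frac{\ell-2R}{L}\right\rceil\le\frac{3\ell}{L}=\frac{\ell}{2s}.
\]
Zones 2 and 4 have length at most $2R+s\le13L$, so each contains at most $39$ markers of either vector. The total numbers of markers thus differ by at most $78$, and the first check shows that they are equal. Consequently, if $\bs x$ has $\delta$ more markers than $\bs y$ in zone 2, where $-39\le\delta\le39$, then it has $\delta$ fewer in zone 4.

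Every marker in zone 2 is within $R+s=37s$ of $i$, and every marker in zone 4 is within $37s$ of $j$. Therefore
\begin{equation}\label{eq:vt}
\sum_k m_k(\bs x)-\sum_k m_k(\bs y)=d\nu-\delta\ell+\varepsilon,\qquad |\varepsilon|\le4\cdot39\cdot37s<6000s<\frac\ell2.
\end{equation}
Since $d\nu\le\ell/2$, this difference has absolute value less than $40\ell\le40n$. By the second check it is zero. Then $|\delta|\ell\le d\nu+|\varepsilon|<\ell$, so $\delta=0$. Now \eqref{eq:vt} gives $\nu\le|\varepsilon|<6000s$.

As $\delta=0$, the markers $m_k(\bs x)$ and $m_k(\bs y)$ lie in zones with the same number, and we assign the index $k$ to that zone. Put $D_k=\hat m_k(\bs x)-\hat m_k(\bs y)$. Assign the indices $k\le0$ to zone 1 and the indices $k>\mu$ to zone 5, with $D_k=0$. Then $D_k=0$ in zones 1 and 5, and $D_k=Ld$ in zone 3. In zones 2 and 4 the two markers lie in a common interval of length $13L$. Hence $|D_k|<13L^2<Q$ for all $k$.

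The difference $E_k=D_k-D_{k-1}$ can be nonzero only if $k$ is in zone 2 or 4, or is the first index of zone 3 or 5. There are at most $80$ such indices. They lie among $\nu+79<Q$ consecutive integers, so they are distinct modulo $Q$. For $h\in[0,79]$, the polynomial $k^h-(k+1)^h$ has degree at most $78$, and the remaining checks give
\[
\sum_k k^hE_k=\sum_k\big(k^h-(k+1)^h\big)D_k\equiv0\pmod Q.
\]
This is a Vandermonde system of $80$ equations in at most $80$ unknowns, so $E_k\equiv0\pmod Q$ for all $k$. It follows that $D_k\equiv0\pmod Q$, and hence $D_k=0$, for all $k$. Thus all markers and their phases agree. Since $Ld\ne0$, zone 3 contains no index, which proves the last assertion.
\end{IEEEproof}

\subsection{Step 3: Rule out long moves}

\begin{lemma}\label{lem:patterns}
Let $\bs y$ arise from $\bs x\in[w]^n$ by a move of distance $\ell>P$, and suppose that $\floc(\bs x)=\floc(\bs y)$. Then $\bs c(\bs x)$ and $\bs c(\bs y)$ agree on $[i+1,j+d-s]$.
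\end{lemma}

\begin{IEEEproof}
By \eqref{eq:move},
\begin{equation}\label{eq:shift}
\bs\lambda_t(\bs y)=\bs\lambda_{t+d}(\bs x)\qquad\text{for } t\in J=[i+1,j-K+1].
\end{equation}
Let $t_0=i+R+CL+1\in J$. Since $\ell>P$, we have $[t_0-CL,t_0+d+CL]\subseteq(i+R,j-R]$, and this interval contains no marker by Lemma \ref{lem:same}. By Lemma \ref{lem:markers}(c), all of $[t_0,t_0+d]$ is periodic for $\bs y$. Let $[\alpha,\omega]$ be the stretch of $\bs y$ containing it. By \eqref{eq:shift}, the coordinate $t_0+d$ is also periodic for $\bs x$. The two vectors have the same markers, so Lemma \ref{lem:markers}(d) shows that $[\alpha,\omega]$ is a stretch of $\bs x$ as well.

We claim that
\begin{equation}\label{eq:cover}
\alpha\le i+1\qquad\text{and}\qquad\omega\ge j+d-K+1.
\end{equation}
If $\alpha>i+1$, then $\alpha-1$ lies in $J$ and is aperiodic for $\bs y$. By \eqref{eq:shift}, $\alpha-1+d$ is aperiodic for $\bs x$, although it lies in $[\alpha,t_0+d]$. If $\omega<j+d-K+1$, then $\omega+1-d$ lies in $J\cap[t_0,\omega]$ and is periodic for $\bs y$. By \eqref{eq:shift}, $\omega+1$ is periodic for $\bs x$, contrary to the maximality of the stretch. This proves \eqref{eq:cover}.

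By \eqref{eq:cover}, the interval $T=[\alpha,\omega+3L-1]$ contains $[i+1,j+d-s]$. Let $p\le L$ be the least period of $\bs\lambda=\bs\lambda_{t_0}(\bs y)=\bs\lambda_{t_0+d}(\bs x)$. By Lemma \ref{lem:periodic}, both $\bs c(\bs x)$ and $\bs c(\bs y)$ have period $p$ on $T$. It therefore suffices to find $L$ consecutive coordinates of $T$ on which they agree.

If $\alpha=-\infty$, any coordinates far enough to the left will do. Otherwise $\alpha$ is a marker, and it has the same phase $e$ in both vectors. In either sequence, periodicity shows that the substrings of length $L$ starting in $[\alpha,\alpha+L-1]$ form exactly the set of substrings of $\bs\lambda$ of length $L$. The smallest member of this set starts at $\alpha+e$ in both sequences. Hence they agree on $[\alpha+e,\alpha+e+L-1]\subseteq T$.
\end{IEEEproof}

For permutations, the next lemma is essentially the fact behind the reduction of \cite{Wang}. We give a proof that allows repeated symbols.

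\begin{lemma}\label{lem:rigid}
Let $\bs y$ arise from $\bs x$ by a move of distance $\ell\ge s$. If $\bs c(\bs x)$ and $\bs c(\bs y)$ agree on $[i+1,j+d-s]$, then $\bs x=\bs y$.
\end{lemma}

\begin{IEEEproof}
Let $\bs\zeta=(\bs a,\bs z,\bs b)$, of length $\ell+2d$. By hypothesis, corresponding substrings of length $s+1$ in $(\bs a,\bs z)$ and $(\bs z,\bs b)$ have the same pattern. Hence
\begin{equation}\label{eq:sign}
\sgn(\zeta_t-\zeta_{t+e})=\sgn(\zeta_{t+d}-\zeta_{t+d+e})\qquad\text{for } e\in[d],\ t\in[\ell+d-e].
\end{equation}
Split $\bs\zeta$ into $d$ rows according to the coordinate modulo $d$. By \eqref{eq:sign} with $e=d$, each row is constant or strictly monotone. The first entries of the rows make up $\bs a$, and their last entries make up $\bs b$. After removing the constant rows, the first entries and the last entries still form the same multiset.

Suppose that this multiset is nonempty, and let $M$ be its maximum. Some nonconstant row $A$ begins with $M$, and it must be decreasing. Some nonconstant row $A'$ ends with $M$, and it must be increasing. Thus $A\ne A'$. Choose $e\in[d-1]$ so that $t+e$ is in row $A'$ when $t$ is in row $A$. By \eqref{eq:sign}, the sign of $\zeta_t-\zeta_{t+e}$ is the same for all $t$ in row $A$ with $t+e\le\ell+2d$. For the first such $t$ we have $\zeta_t=M\ge\zeta_{t+e}$. If instead $t+e$ is the last coordinate of $A'$, then $t>\ell\ge d$, so $\zeta_t<M=\zeta_{t+e}$. This is a contradiction.

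All rows are therefore constant, which means that $(\bs a,\bs z)=(\bs z,\bs b)$.
\end{IEEEproof}

\subsection{Summary of this section}

\begin{theorem}\label{thm:locate}
The function $\floc$ takes $O(ns^{158})$ values. If $\bs y\ne\bs x$ arises from $\bs x\in[w]^n$ by a move of distance greater than $P$, then $\floc(\bs x)\ne\floc(\bs y)$.
\end{theorem}

\begin{IEEEproof}
There are at most $79\cdot40n\cdot Q^{79}$ values, and $Q\le8000s^2$. The second assertion follows from Lemmas \ref{lem:patterns} and \ref{lem:rigid}.
\end{IEEEproof}

\section{Recover the order of the symbols within a short interval}\label{sec:recover}

It remains to detect moves of distance at most $P$. We use sums over blocks, as in \cite{Chee,SZG}. We first assign a label and then color the conflicts that remain, as is done for other codes in \cite{LGF,EnGad}. The point here is that a single label serves all block alignments, so only the inexpensive colorings have to be repeated. Put
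\[
N=\min\{s!,w^s\},\qquad B=P+s,\qquad \Delta=8sB^2N,\qquad H=17B^2.
\]

\begin{definition}
Let $G$ be the graph whose vertices are the patterns of length $4B$. We write a vertex as $\bs\pi=(\bs\pi_1,\bs\pi_2,\bs\pi_3,\bs\pi_4)$, with four blocks of length $B$. Two distinct vertices are adjacent if one arises from the other by a move in which $(\bs a,\bs z)$ lies within the two middle blocks and $\bs a$ has at most $w$ distinct entries.
\end{definition}

To specify a neighbor of a vertex, we choose the direction of the move, the length $d$, the pair $(i,j)$ and the rearrangement. There are at most $2$, $s$, $(2B)^2$ and $N$ choices, respectively. So $G$ has maximum degree at most $\Delta$.

Let $g_0,g_1,g_2,g_3$ be maps from the patterns of length $2B$ to $\mathbb Z_{2\Delta}$. Define
\[
\Gamma_k(\bs\pi)=g_{k-1}\big(\rho(\bs\pi_1,\bs\pi_2)\big)+g_k\big(\rho(\bs\pi_2,\bs\pi_3)\big)+g_{k+1}\big(\rho(\bs\pi_3,\bs\pi_4)\big).
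\]
Subscripts of $g$ and $\Gamma$, and of $\gamma$ below, are read modulo $4$.

\begin{lemma}\label{lem:tables}
There exist maps $g_0,\dots,g_3$ as above and maps $\gamma_0,\dots,\gamma_3$ from the vertices of $G$ to $\mathbb Z_H$ such that, for every $k$ and all adjacent $\bs\pi,\bs\pi'$,
\[
\big(\Gamma_k(\bs\pi),\gamma_k(\bs\pi)\big)\ne\big(\Gamma_k(\bs\pi'),\gamma_k(\bs\pi')\big).
\]
\end{lemma}

\begin{IEEEproof}
Choose all values of $g_0,\dots,g_3$ independently and uniformly. Let $G_k$ be the spanning subgraph of $G$ formed by the edges whose ends have the same value of $\Gamma_k$.

Fix $k$ and a vertex $\bs\pi$. This vertex and its neighbors in $G$ have the same outer blocks and the same multiset of entries in the middle. By Observation \ref{obs:pattern}, the patterns of their middle parts are pairwise distinct. Condition on $g_{k-1}$, on $g_{k+1}$ and on $g_k(\rho(\bs\pi_2,\bs\pi_3))$. Then $\Gamma_k(\bs\pi)$ is fixed, while the values of $\Gamma_k$ at the neighbors are independent and uniform. So the probability that $\bs\pi$ has at least $H$ neighbors in $G_k$ is at most
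\[
\binom{\Delta}{H}(2\Delta)^{-H}\le2^{-H}.
\]
The number of pairs $(k,\bs\pi)$ is at most $4(4B)^{4B}\le4\cdot2^{16B^2}<2^H$. Hence for some choice of the maps, all four graphs $G_k$ have maximum degree less than $H$. Let $\gamma_k$ be a greedy proper coloring of $G_k$ with $H$ colors.
\end{IEEEproof}

\begin{definition}\label{def:frec}
Fix maps as in Lemma \ref{lem:tables}, and let $\kappa=\lceil n/B\rceil$. For $\bs x\in[w]^n$ and $k\in\mathbb Z$, let $\bs X_k=\bs x_{((k-1)B,kB]}$. The syndrome $\frec(\bs x)$ consists of the sum
\begin{equation}\label{eq:label}
\sum_{k=0}^{\kappa+1}g_k\big(\rho(\bs X_k,\bs X_{k+1})\big)\in\mathbb Z_{2\Delta}
\end{equation}
and the four sums
\begin{equation}\label{eq:color}
\sum_{\substack{k\in[\kappa]\\ k\equiv h\ (\mathrm{mod}\ 4)}}\gamma_k\big(\rho(\bs X_{k-1},\bs X_k,\bs X_{k+1},\bs X_{k+2})\big)\in\mathbb Z_H,\qquad h\in[0,3].
\end{equation}
\end{definition}

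\begin{theorem}\label{thm:recover}
The function $\frec$ takes $O(Ns^{91})$ values. If $\bs y\ne\bs x$ arises from $\bs x\in[w]^n$ by a move of distance at most $P$, then $\frec(\bs x)\ne\frec(\bs y)$.
\end{theorem}

\begin{IEEEproof}
There are at most $2\Delta H^4=O(NsB^{10})$ values, and $B=O(s^9)$.

The interval $(i,j+d]$ has length at most $B$, so it lies within blocks $k$ and $k+1$ for some $k\in[\kappa]$. Let $\bs\pi$ and $\bs\pi'$ be the patterns of $\bs x$ and $\bs y$ on the union of blocks $k-1,\dots,k+2$. The two vectors have the same multiset of entries there, so both patterns are obtained by the same injective relabeling. Thus $\bs\pi$ and $\bs\pi'$ are distinct and adjacent in $G$.

In \eqref{eq:label}, only the terms with indices $k-1,k,k+1$ can differ between $\bs x$ and $\bs y$. The two sums therefore differ by $\Gamma_k(\bs\pi)-\Gamma_k(\bs\pi')$. In \eqref{eq:color} with $h\equiv k\pmod 4$, only the term with index $k$ can differ, and the two sums differ by $\gamma_k(\bs\pi)-\gamma_k(\bs\pi')$. By Lemma \ref{lem:tables}, at least one of these differences is nonzero.
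\end{IEEEproof}

\section{$^{\le}s$-BSD permutation/multi-permutation codes}\label{sec:codes}

Let $f=(\floc,\frec)$. By Theorems \ref{thm:locate} and \ref{thm:recover}, the function $f$ takes $O(nNs^{249})$ values on $[w]^n$, and it separates any two distinct vectors that are related by a move.

\begin{construction}\label{con:main}
For a multiplicity vector $\bs r$ and a value $\bs\theta$ of $f$, let
\[
\mathcal C_s(n,\bs r;\bs\theta)=\{\bs\sigma\in S_n^{\bs r}: f(\bs\sigma)=\bs\theta\}.
\]
\end{construction}

\begin{theorem}\label{thm:main}
For all $2\le s\le n$ and every multiplicity vector $\bs r=(r_1,\dots,r_w)$, the code $\mathcal C_s(n,\bs r;\bs\theta)$ is an $^{\le}s$-BSD code. For some $\bs\theta$ its redundancy is at most
\[
\log n+\min\{\log s!,\ s\log w\}+249\log s+O(1),
\]
where the constant does not depend on $n$, $s$ or $\bs r$. In particular, there is an $^{\le}s$-BSD permutation code with redundancy at most $\log n+\log s!+O(\log s)$.
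\end{theorem}

\begin{IEEEproof}
If two distinct codewords gave the same vector under bursts of length at most $s$, they would be related by a move, by Observation \ref{obs:move}. Their values of $f$ would then differ, a contradiction. As $\bs\theta$ varies, the codes partition $S_n^{\bs r}$ into $O(nNs^{249})$ classes. The largest class has the stated redundancy.
\end{IEEEproof}

An $^{\le}s$-BSD code is also an $s$-BSD code, so Theorem \ref{thm:main} and \eqref{eq:lower} give the following.

\begin{corollary}\label{cor:opt}
For all $2\le s\le n$, the least redundancy of an $s$-BSD permutation code and the least redundancy of an $^{\le}s$-BSD permutation code both differ from $\log n+\log s!$ by $O(\log s)$.
\end{corollary}

\begin{example}
Let $s=\lfloor\log n/\log\log n\rfloor$, so that $\log s!=(1+o(1))\log n$. The bound of \cite{SZG} for fixed length bursts evaluates to $(5+o(1))\log n$, and the greedy bound to $(3+o(1))\log n$. By Corollary \ref{cor:opt}, the optimal redundancy is $(2+o(1))\log n$.
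\end{example}

Since the multiplicities are arbitrary, the same syndrome applies to unrestricted $q$-ary vectors.

\begin{corollary}\label{cor:qary}
For all $q\ge2$ and $2\le s\le n$, there is a code in $[q]^n$ correcting a burst of at most $s$ deletions with redundancy at most
\[
\log n+s\log q+(q-1)\log(s+1)+O(\log s).
\]
\end{corollary}

\begin{IEEEproof}
Take $w=q$. Partition $[q]^n$ by the value of $f$ and by the numbers of occurrences of $1,\dots,q-1$ modulo $s+1$. If two vectors in one class give the same vector under bursts, then these numbers differ by at most $s$, and so they are equal. The two vectors thus have the same multiset of entries. They also have the same value of $f$, so they coincide by Observation \ref{obs:move}. Take the largest class.
\end{IEEEproof}

\begin{remark}
For $n\ge2s$, a $q$-ary code correcting a burst of $s$ deletions has redundancy at least $\log((q-1)(n-2s+1))+(s-1)\log q$; see \cite{Wang} and \cite[Section III]{SLZG}. This is at least $\log n+s\log q-\log s-2$. Corollary \ref{cor:qary} is therefore optimal to within $O_q(\log s)$ bits, which sharpens the bound $\log n+O_{q,s}(1)$ of \cite{YG} for bursts of deletions.
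\end{remark}

\section{A polynomial-time encoder and decoder for fixed $s$}\label{sec:enc}

Lemma \ref{lem:tables} and the choice of $\bs\theta$ are existence arguments. For permutations and fixed $s$, both can be made effective with no loss in redundancy. The encoder uses enumerative coding \cite{Cover}.

\begin{theorem}
Fix $s$ and let $\bs r=(1,\dots,1)$. Every code of Construction \ref{con:main} can be decoded with $O_s(n^2)$ arithmetic operations. In time $n^{O_s(1)}$ one can find a largest of these codes $\mathcal C$, and evaluate a fixed bijection from $[|\mathcal C|]$ to $\mathcal C$ or its inverse.
\end{theorem}

\begin{IEEEproof}
Here $w=n\ge s$, so $N=s!$ and the graph $G$ depends only on $s$. The maps of Lemma \ref{lem:tables} can be found by a finite search that does not involve $n$. By Lemma \ref{lem:markers}(a), we can then evaluate $f$ with $O_s(n)$ operations. The decoder knows the missing symbols. It tries the at most $n\cdot s!$ ways to insert them consecutively, and returns the permutation with syndrome $\bs\theta$.

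For the encoder, describe $\bs\sigma$ by the digits $\xi_t=|\{t'\in[t]:\sigma_{t'}\le\sigma_t\}|$. This is a bijection from $S_n$ to $[1]\times[2]\times\dots\times[n]$. Each summand in Definitions \ref{def:floc} and \ref{def:frec} is determined by its position, the number of earlier markers, and the pattern of a substring of length at most $4B$. Since the padding symbol $0$ is smaller than every entry, that pattern is determined by the relative order of the entries of $\bs\sigma$ in the substring.

After reading $\xi_1,\dots,\xi_t$, keep a state consisting of
\begin{itemize}
\item the ranks within $\{\sigma_1,\dots,\sigma_t\}$ of the last $\min\{t,4B\}$ entries;
\item the marker count and the partial sums contributed by the substrings that end at or before $t$.
\end{itemize}
There are $n^{O_s(1)}$ states. The state and the next digit determine the next state, and the state at $t=n$ determines $f(\bs\sigma)$. Thus permutations correspond to paths in a layered graph of polynomial size. Counting paths gives the size of each code, and hence a best $\bs\theta$. Counting the paths from each state to the final states with syndrome $\bs\theta$ gives the number of codewords with any prescribed initial digits. These numbers let us pass, one digit at a time, between a codeword and its index in the lexicographic order of digit sequences.
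\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have shown that the optimal redundancy of a permutation code correcting a burst of $s$, or of at most $s$, stable deletions is $\log n+\log s!$ up to $O(\log s)$ bits, for all $2\le s\le n$. The upper bound extends to multi-permutations with arbitrary multiplicities. We do not know whether the gap to the sphere-packing bound can be reduced to an absolute constant. Our tables are also very large, and the exponent in the running time of the encoder grows with $s$. It remains open to reach the same redundancy with algorithms that are polynomial in both $n$ and $s$.

\begin{thebibliography}{99}

\bibitem{JMSB} A. Jiang, R. Mateescu, M. Schwartz, and J. Bruck, ``Rank modulation for flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 6, 2009.

\bibitem{Gabrys} R. Gabrys, E. Yaakobi, F. Farnoud, F. Sala, J. Bruck, and L. Dolecek, ``Codes correcting erasures and deletions for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 1, 2016.

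\bibitem{Sala} F. Sala, R. Gabrys, and L. Dolecek, ``Deletions in multipermutations,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{Lev} V. I. Levenshtein, ``On perfect codes in deletion and insertion metric,'' \emph{Discrete Math. Appl.}, vol. 2, no. 3, 1992.

\bibitem{Chee} Y. M. Chee, S. Ling, T. T. Nguyen, V. K. Vu, H. Wei, and X. Zhang, ``Burst-deletion-correcting codes for permutations and multipermutations,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 2, pp. 957--969, 2020.

\bibitem{SZG} Y. Sun, Y. Zhang, and G. Ge, ``Improved constructions of permutation and multi-permutation codes correcting a burst of stable deletions,'' arXiv:2208.10110, 2022.

\bibitem{SLZG} Y. Sun, Z. Lu, Y. Zhang, and G. Ge, ``Asymptotically optimal codes for $(t,s)$-burst error,'' arXiv:2403.11750, 2024.

\bibitem{YG} Z. Ye and G. Ge, ``Substring edit correcting codes and optimal single burst-deletion correcting codes,'' arXiv:2610.05696, 2026.

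\bibitem{Wang} S. Wang, Y. Tang, J. Sima, R. Gabrys, and F. Farnoud, ``Non-binary codes for correcting a burst of at most $t$ deletions,'' arXiv:2210.11818, 2022.

\bibitem{Linial} N. Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J. Comput.}, vol. 21, no. 1, 1992.

\bibitem{FW} N. J. Fine and H. S. Wilf, ``Uniqueness theorems for periodic functions,'' \emph{Proc. Amer. Math. Soc.}, vol. 16, 1965.

\bibitem{LP} A. Lenz and N. Polyanskii, ``Optimal codes correcting a burst of deletions of variable length,'' arXiv:2001.06641, 2020.

\bibitem{YSG} Z. Ye, Y. Sun, and G. Ge, ``Correcting bursty/localized deletions: A new error-position-estimation code,'' arXiv:2507.04797, 2025.

\bibitem{Krieger} W. Krieger, ``On the subsystems of topological Markov chains,'' \emph{Ergodic Theory Dynam. Systems}, vol. 2, 1982.

\bibitem{KK} D. Kempa and T. Kociumaka, ``String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure,'' in \emph{Proc. ACM Symp. Theory Comput.}, 2019.

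\bibitem{LGF} Y. Li, R. Gabrys, and F. Farnoud, ``Constructing low-redundancy codes via distributed graph coloring,'' arXiv:2512.04197, 2025.

\bibitem{EnGad} E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.

\bibitem{Cover} T. M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 1, 1973.

\end{thebibliography}

\end{document}
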